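\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\rea}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Alg}{$p$-\textsc{IRLS}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\Dtil}{\widetilde{\Delta}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{A Short Convergence Proof for the $p$-IRLS Algorithm\\
for $p$-norm Linear Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adil, Peng and Sachdeva (2019) showed that their iteratively reweighted least
squares algorithm, \Alg, solves $\ell_p$-regression with $m$ rows to relative
error $\eps$ in $O(p^{3.5}m^{\frac{p-2}{2(p-1)}}\log\frac{m}{\eps})$
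iterations, for every $p\ge2$. We give a short, self-contained proof of this
theorem for the same algorithm. The proof uses neither iterative refinement nor
the two-sided expansion of $|x+\Delta|^p$ on which that method rests. It looks
only at the value of the least squares problem solved in each iteration. If the
value is small, Taylor's theorem shows that the step makes progress. If it is
large, an algebraic identity shows that the iterate is nearly optimal. The
argument also lowers the factor $p^{3.5}$ to $p^{2.5}$.
\end{abstract}

\section{Introduction}

Let $A\in\rea^{m\times n}$, $b\in\rea^m$ and $p\ge2$, and let $Cx=d$ be a
consistent, possibly empty, system of linear equations. This paper concerns the
$\ell_p$-regression problem
\begin{equation}\label{eq:regression}
  \min_{x:\,Cx=d} f(x),\qquad f(x)=\norm{Ax-b}_p^p .
\end{equation}
The aim is a feasible point whose objective is within a factor $1+\eps$ of the
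minimum, found in a number of steps that is logarithmic in $1/\eps$.

\paragraph{IRLS Algorithms.}
Iteratively reweighted least squares (IRLS) gives row $j$ the weight
$|(Ax-b)_j|^{p-2}$, solves the resulting least squares problem, and repeats.
This can diverge when $p>3$. Adil, Peng and Sachdeva~\cite{APS19} added a line
search and a padding of the weights that shrinks adaptively. Their main theorem
says that the resulting algorithm, \Alg, reaches relative error $\eps$ and
stops within $O(p^{3.5}m^{\frac{p-2}{2(p-1)}}\log\frac m\eps)$ iterations.

\paragraph{Our Contributions.}
We give a simpler proof of that theorem (Theorem~\ref{thm:main}). The
algorithm is unchanged, including its constants, its progress check and its
stopping rule, and we cover all real $p\ge2$ and all linear constraints. The
proof consists of two estimates on the padded weights and a count of
iterations. The first estimate is taken along the computed step, and bounds the
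second derivative of $f$ there. The second is taken along the direction to the
optimum, and bounds the value of the least squares problem. No result from the
literature is needed beyond Taylor's theorem, convexity and the comparison of
the $\ell_2$ and $\ell_p$ norms. The bound we obtain is smaller than the
original by a factor of $p$.

\subsection{Related Works and Comparison}

The analysis in~\cite{APS19} follows the iterative refinement method of Adil,
Kyng, Peng and Sachdeva~\cite{AKPS19}, and has three layers.
\begin{enumerate}
\item A case analysis bounds the error of the linear approximation to
  $|x+\Delta|^p$, from above and from below, by a quadratic term plus a $p$-th
  power.
\item These bounds define a \emph{residual problem}, whose approximate
  solutions are shown to give geometric convergence.
\item The residual problem is related to a decision problem, and that in turn
  to the least squares problem. A bound on the ratio between the $p$-th power
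  term and the quadratic term then gives the approximation factor.
\end{enumerate}
The journal paper~\cite{AKPS24} unifies and simplifies this line of work, and
is the simplest earlier treatment we know. For its version of the IRLS
algorithm it obtains $p^3$ in place of $p^{3.5}$. It keeps the case analysis
and the refinement theorem, and again shows that the least squares solution
approximates the residual problem. Our proof drops the first two layers and
compares the least squares problem with~\eqref{eq:regression} directly, so no
other optimization problem is analyzed.

Other reweighting schemes have appeared since. Ene, Nguyen and
Vladu~\cite{ENV25} reach the better exponent $\frac{p-2}{3p-2}$ of $m$ with a
different algorithm, which places a primal-dual solver inside iterative
refinement. Storn~\cite{Sto26} applies IRLS to the dual problem and proves
linear convergence after regularization. Neither result is about \Alg.

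Our ingredients have the following origins. From~\cite{APS19} we keep the
invariant that the algorithm's scale parameter bounds the optimality gap, the
count of its halvings, the device of rescaling a comparison vector to make it
feasible, and the calculation behind Lemma~\ref{lem:check}.
Lemma~\ref{lem:progress} is a Hessian stability argument in the spirit of
Karimireddy, Stich and Jaggi~\cite{KSJ18}. Its bound on $|y+z|^{p-2}$ is, up to
constants, that of Jambulapati, Liu and Sidford~\cite[Lemma~4.1]{JLS22}. The
identity in Lemma~\ref{lem:gap} is classical in the theory of the
$p$-Laplacian~\cite{Lin17}, and measuring the optimality gap by a difference of
gradients is standard in its numerical analysis~\cite{DFTW20,Sto26}. Separating
coordinates at a threshold also underlies the smoothing of Bubeck, Cohen, Lee
and Li~\cite{BCLL18}. What we add is the direct argument that combines these
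ingredients. Everything we use from them is proved below.

\section{Preliminaries}

Fix a minimizer $x^\star$ of~\eqref{eq:regression} and let
$\opt=f(x^\star)$. For a feasible point $x$, define $r,g\in\rea^m$ by
\[
  r=Ax-b,\qquad g_j=p|r_j|^{p-2}r_j,
\]
so that $\nabla f(x)=A^\top g$. Let $r^\star,g^\star$ be the same vectors at
$x^\star$. We use the convention $0^0=1$. Then for every $p\ge2$ the function
$|t|^p$ has the continuous second derivative $p(p-1)|t|^{p-2}$. We write
\begin{equation}\label{eq:M}
  M=m^{\frac{p-2}{2(p-1)}},\qquad\text{so that}\qquad
  M\ge1\quad\text{and}\quad(\sqrt m/M)^{p-2}=M .
\end{equation}

\begin{definition}[Padded Weights and Energy]\label{def:energy}
Given a feasible $x$ and a real number $i>0$, define $\sigma>0$, the padding
$s$ and the weights $w_j$ by
\[
  m\sigma^p=i,\qquad s=\tfrac12\sigma^{p-2},\qquad w_j=|r_j|^{p-2}+s .
\]
The \emph{energy} is the value of the least squares problem
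\begin{equation}\label{eq:LS}
  E=\min\Big\{\sum_{j}w_j(A\Delta)_j^2\ :\ g^\top A\Delta=i/2,\ \ C\Delta=0\Big\},
\end{equation}
with $E=\infty$ if the constraints cannot be met.
\end{definition}

\section{Algorithm and Analysis}\label{sec:algo}

Algorithm~\ref{alg:main} is Algorithm~1 of~\cite{APS19}, with its progress
check (their Algorithm~2) written out in
lines~\ref{line:k}--\ref{line:test}.\footnote{The check uses the weights padded
once, as specified in Lemmas~3.3 and~B.6 of~\cite{APS19}. The number $\gamma$
is their residual objective evaluated at $\alpha_0\Dtil$.}

\begin{algorithm}[ht]
\caption{\Alg\ of Adil, Peng and Sachdeva}\label{alg:main}
\begin{algorithmic}[1]
\State $x\gets x^{(0)}=\arg\min_{Cx=d}\norm{Ax-b}_2^2$,\quad
       $i\gets f(x^{(0)})/(16p)$,\quad $\lambda\gets16p$
\While{$\frac{\eps}{16p(1+\eps)}f(x)<i$}
  \State compute $r,g,w$ from $x$ and $i$
  \State $\Dtil\gets$ a minimizer of~\eqref{eq:LS},\quad
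         $E\gets$ its value,\quad $\delta\gets A\Dtil$
  \State $x\gets x-\alpha\Dtil$, where $\alpha$ minimizes $f(x-\alpha\Dtil)$
  \State $k\gets p^p\norm{\delta}_p^p/(2p^2E)$,\quad
         $\alpha_0\gets\min\{(16\lambda)^{-1},(16\lambda k)^{-1/(p-1)}\}$
         \label{line:k}
  \State $\gamma\gets\alpha_0\,g^\top\delta
         -2p^2\alpha_0^2\sum_j|r_j|^{p-2}\delta_j^2
         -p^p\alpha_0^p\norm{\delta}_p^p$
  \State \textbf{if} $\gamma<\alpha_0i/4$ or $E>\lambda i/p^2$
         \textbf{then} $i\gets i/2$\label{line:test}
\EndWhile
\State \Return $x$
\end{algorithmic}
\end{algorithm}

One degenerate case is left unspecified in~\cite{APS19}.
Problem~\eqref{eq:LS} is infeasible exactly when $\nabla f(x)$ is orthogonal to
$\ker C$, that is, when $x$ is already optimal. In keeping with $E=\infty$,
such an iteration leaves $x$ alone and halves $i$. Stopping at once would
return the same point.

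\begin{theorem}\label{thm:main}
For every $p\ge2$ and $\eps>0$, Algorithm~\ref{alg:main} returns a point $x$
with $Cx=d$ and $f(x)\le(1+\eps)\opt$. The number of iterations is at most
\begin{equation}\label{eq:count}
  1+6144\,p^2M+\big(1+768\,p^{1.5}M\big)K,\qquad\text{where}\quad
  K=\log_2\!\big(m^{p/2-1}(1+1/\eps)\big).
\end{equation}
In the usual range $\eps\le1$, $m/\eps\ge2$, this is
$O\big(p^{2.5}\,m^{\frac{p-2}{2(p-1)}}\log\frac m\eps\big)$.
\end{theorem}

This is Theorem~3.1 of~\cite{APS19}, with $p^{2.5}$ in place of $p^{3.5}$.

\subsection{Convergence Analysis}

Each of the three lemmas below describes one iteration, with $x$ and $i$
denoting the values at its start. They are proved in
Appendix~\ref{app:proofs}. The first says that the condition on $\gamma$ in
line~\ref{line:test} is redundant, so $k$, $\alpha_0$ and $\gamma$ play no
further role.

\begin{lemma}[Check]\label{lem:check}
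The iteration halves $i$ if and only if $E>16i/p$.
\end{lemma}

When the energy is small, the padding keeps every coordinate of $\delta$ small.
The curvature of $f$ then stays under control for a step of length about
$1/(pM)$.

\begin{lemma}[Small Energy]\label{lem:progress}
If $E\le16i/p$, the iteration decreases $f$ by at least $i/(384\,pM)$.
\end{lemma}

When the optimality gap is large, a multiple of $x-x^\star$ is a cheap solution
of~\eqref{eq:LS}. Large energy therefore certifies a small gap.

\begin{lemma}[Large Energy]\label{lem:gap}
If $E>16i/p$, then $f(x)-\opt\le\sqrt p\,i$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
All iterates are feasible because $C\Dtil=0$, and the line search never
increases $f$. By the choice of $x^{(0)}$,
\begin{equation}\label{eq:start}
  f(x^{(0)})\le\norm{Ax^{(0)}-b}_2^p\le\norm{r^\star}_2^p\le m^{p/2-1}\,\opt .
\end{equation}
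If $\opt=0$, then $f(x^{(0)})=0$ and the loop is not entered. Assume $\opt>0$.

\emph{Accuracy.} We have
\begin{equation}\label{eq:invariant}
  f(x)-\opt\le
  \begin{cases}
    16p\,i&\text{until $i$ is first halved,}\\
    2\sqrt p\,i&\text{from then on.}
  \end{cases}
\end{equation}
Indeed, the first bound holds at the start, and the second holds just after
each halving by Lemmas~\ref{lem:check} and~\ref{lem:gap}. Between halvings, $i$
is fixed and $f$ does not increase. When the loop ends, \eqref{eq:invariant}
gives $f(x)-\opt\le16p\,i\le\frac{\eps}{1+\eps}f(x)$, that is,
$f(x)\le(1+\eps)\opt$.

\emph{Number of iterations.} Let phase $\ell$ consist of the iterations that
begin after exactly $\ell$ halvings. If it is nonempty, the loop condition
and~\eqref{eq:start} give
\[
  \tfrac{\eps}{1+\eps}\,\opt<16p\,i=2^{-\ell}f(x^{(0)})
  \le2^{-\ell}m^{p/2-1}\,\opt ,
\]
so $\ell<K$. At most one iteration of a phase halves $i$. By
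Lemmas~\ref{lem:check} and~\ref{lem:progress}, each of the others decreases $f$
by at least $i/(384\,pM)$. By~\eqref{eq:invariant}, this can happen at most
$16p\cdot384\,pM$ times in phase $0$, and at most $2\sqrt p\cdot384\,pM$ times
in each later phase. Summing over the phases gives~\eqref{eq:count}. Finally,
$K=O(p\log\frac m\eps)$ when $\eps\le1$ and $m/\eps\ge2$.
\end{proof}

\section{Discussion}

The proof shows where the exponent of $m$ comes from. Up to constants, a step
of length $1/(pM)$ is safe as long as the weights $|r_j|^{p-2}$ along it stay
below $M$ times the padded weights $w_j$. The same step can raise a weight to
about $(\sqrt m/M)^{p-2}$ times the padding. Equating these two factors
gives~\eqref{eq:M}.

It also shows which parts of \Alg\ the guarantee needs. The progress check can
be replaced by the single comparison $E>16i/p$ without changing any iterate.
The exact line search can be replaced by any rule that does at least as well as
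the better of $\alpha=0$ and $\alpha=1/(96\,pM)$, since these are the only step
lengths used in the analysis.

\appendix

\section{Proofs from Section~\ref{sec:algo}}\label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:check}}

\begin{proof}
Since $\lambda i/p^2=16i/p$, it suffices to show that $E\le\lambda i/p^2$
implies $\gamma\ge\alpha_0i/4$. We have $g^\top\delta=i/2$, so $\delta\neq0$
and $E,k>0$. Also $\sum_j|r_j|^{p-2}\delta_j^2\le E$ and
$p^p\norm{\delta}_p^p=2p^2Ek$. Both $\alpha_0$ and $k\alpha_0^{p-1}$ are at
most $1/(16\lambda)$, so
\[
  \frac{\gamma}{\alpha_0}\ \ge\ \frac i2-2p^2E\big(\alpha_0+k\alpha_0^{p-1}\big)
  \ \ge\ \frac i2-\frac{2\lambda i}{8\lambda}\ =\ \frac i4 .\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:progress}}

\begin{proof}
From $\frac12\sigma^{p-2}\delta_j^2\le E\le8i=8m\sigma^p$ we get
$|\delta_j|\le4\sigma\sqrt m$ for every $j$. Let $\tau=1/(96\,pM)$ and
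$0\le t\le\tau$. A weighted average of two numbers is at most the larger one,
so
\[
  |r_j-t\delta_j|
  \ \le\ \tfrac{p-1}{p}\cdot\tfrac{p}{p-1}|r_j|+\tfrac1p\cdot pt|\delta_j|
  \ \le\ \max\Big\{\tfrac{p}{p-1}|r_j|,\ \tfrac{\sqrt m}{M}\,\sigma\Big\}.
\]
Raise this to the power $p-2$. By $(1+\frac1{p-1})^{p-2}\le e<3$
and~\eqref{eq:M},
\[
  |r_j-t\delta_j|^{p-2}\ \le\ \max\{3|r_j|^{p-2},\ 2Ms\}\ \le\ 3Mw_j .
\]
The function $\varphi(t)=f(x-t\Dtil)=\sum_j|r_j-t\delta_j|^p$ has
$\varphi'(0)=-g^\top\delta=-i/2$, and on $[0,\tau]$ it satisfies
\[
  \varphi''(t)=p(p-1)\sum_j|r_j-t\delta_j|^{p-2}\delta_j^2
  \ \le\ 3p^2ME\ \le\ 48\,pMi\ =\ \frac{i}{2\tau}.
\]
By Taylor's theorem,
\[
  \varphi(\tau)\ \le\ \varphi(0)-\frac{\tau i}{2}+\frac{\tau^2}{2}\cdot\frac{i}{2\tau}
  \ =\ f(x)-\frac{i}{384\,pM}.
\]
The line search does at least as well as the step $\tau$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:gap}}

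\begin{proof}
We assume $f(x)-\opt>\sqrt p\,i$ and show that $E\le16i/p$. Put
$h=r-r^\star=A(x-x^\star)$ and $L=g^\top h$. By convexity,
$L\ge f(x)-\opt>\sqrt p\,i$.

The whole line through $x^\star$ and $x$ is feasible, and $f$ is minimized on
it at $x^\star$. Hence $(g^\star)^\top h=0$ and $L=(g-g^\star)^\top h$. For
real $y,z$, expanding both sides shows that
\[
  2\big(|y|^{p-2}y-|z|^{p-2}z\big)(y-z)
  =\big(|y|^{p-2}+|z|^{p-2}\big)(y-z)^2
   +\big(|y|^{p-2}-|z|^{p-2}\big)(y^2-z^2).
\]
The last product is nonnegative because $p\ge2$. Taking $y=r_j$, $z=r_j^\star$
and summing over $j$ gives
\begin{equation}\label{eq:monotone}
  \sum_ju_j^{p-2}h_j^2\le\frac{2L}{p},\qquad\text{where}\quad
  u_j=\max\{|r_j|,|r^\star_j|\}.
\end{equation}

If $u_j\ge\sigma$, then $s\le\frac12u_j^{p-2}$. Otherwise $|h_j|\le2\sigma$,
and so $sh_j^2\le2\sigma^p$. In both cases
$w_jh_j^2\le\frac32u_j^{p-2}h_j^2+2\sigma^p$. By~\eqref{eq:monotone} and
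$m\sigma^p=i$,
\[
  \sum_jw_jh_j^2\le\frac{3L}{p}+2i .
\]
The vector $\Delta=\frac{i}{2L}(x-x^\star)$ is feasible for~\eqref{eq:LS}.
Since $i/L<1/\sqrt p<1$,
\[
  E\ \le\ \frac{i^2}{4L^2}\Big(\frac{3L}{p}+2i\Big)
  \ =\ \frac{3i}{4p}\cdot\frac iL+\frac i2\Big(\frac iL\Big)^2
  \ \le\ \frac{3i}{4p}+\frac{i}{2p}\ <\ \frac{16i}{p}.\qedhere
\]
\end{proof}

\end{document}
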